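# Majority voting between two representative candidates has expected distortion at most 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voters lie in a metric space, two candidates are drawn independently from the voter population, and a majority vote selects the winner. Cheng, Dughmi and Kempe (EC 2017) showed that the worst-case expected distortion lies between $3/2$ and $2-1/652$, and conjectured that it equals $3/2$. We prove this conjecture. It follows from a sharp inequality that bounds the expected regret of the election by the costs of the more central half of the population.

## 1. Introduction

Let $\mu$ be a distribution of voters on a metric space $(M,d)$. The *social cost* of a point $x$ is
$$c(x)=\mathbb E_{v\sim\mu}\,d(x,v).$$
Two candidates are drawn independently from $\mu$. Each voter votes for a closest candidate, and the majority wins. Ties, for a voter or in the vote count, may be broken in any measurable way. Let $\mathrm{win}$ be the winner, and let $\mathrm{best}$ be the one of the two candidates with smaller social cost. The *expected distortion* is $\mathbb E[c(\mathrm{win})/c(\mathrm{best})]$.

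The problem was posed for finite $M$. We allow any Borel probability measure with finite first moment on a separable metric space. We exclude the trivial case of a point mass, so $c>0$ everywhere.

### Previous results

For two adversarial candidates, majority voting has distortion exactly $3$ [1]. Cheng, Dughmi and Kempe [4] introduced the model above to measure how much representative candidates help. They proved the following about the worst-case expected distortion.

- On the line it is exactly $4-2\sqrt2$.
- If the candidates are i.i.d. from a distribution that may differ from $\mu$, it is exactly $2$.
- For representative candidates in general metric spaces, it is at least $3/2$ and at most $2-1/652\approx1.9985$.

They conjectured that $3/2$ is the true value. The gap is also recorded in the survey [2], and to my knowledge neither bound has been improved. The follow-up paper [5] characterizes the positional rules that have constant distortion with many representative candidates. Recent work on randomized rules, such as [3], concerns adversarial candidates, where distortion below $2$ is impossible (see [2]).

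### New results

**Theorem 1.** For every metric space and voter distribution as above,
$$\mathbb E\left[\frac{c(\mathrm{win})}{c(\mathrm{best})}\right]\le\frac32 .$$

With the lower bound of [4], this settles the conjecture. We prove a more general statement. Let $q:(0,1)\to(0,\infty)$ be the quantile function of $c(x)$ for $x\sim\mu$.

**Theorem 2.** For every nonincreasing function $w:(0,\infty)\to[0,\infty)$,
$$\mathbb E\Big[\big(c(\mathrm{win})-c(\mathrm{best})\big)\,w\big(c(\mathrm{best})\big)\Big]\le\int_0^{1/2}q(t)\,w(q(t))\,dt .$$

Theorem 1 is the case $w(s)=1/s$. The case $w=1$ says that the expected additive regret is at most half the average cost of the cheaper half of the population. Both bounds are sharp, already in Euclidean spaces of unbounded dimension (Section 6).

### Method

The proof shares two ingredients with the analysis of *deliberation via matching* by Munagala, Ye and Zhang [6]. They match voters who disagree on a pair of candidates, and they describe each voter by signed differences of distances. Their objective is then linear in the distances once the voter masses are fixed, and they bound it by an explicit combination of nonnegative slacks.

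Following them, we use signed differences and nonnegative slacks. We choose supporters of the winner who make up exactly half of the voters. This splits the electorate into two equal halves and gives an exact slack identity for every election.

Since every voter is also a possible candidate, the reduction in [6] to three candidates and a few voter types is not available. Instead, we use the symmetry of $d$ to let the slack of one election pay for the regret of another. The proof is self-contained.

## 2. The slack identity

We write $a_+=\max(a,0)$ and $a_-=\max(-a,0)$.

To be able to split atoms, let $\Omega=M\times[0,1]$, with the measure $2(\mu\otimes\mathrm{Leb})$. Distances and costs depend only on the first coordinate. Write $|S|$ for the measure of $S$. Thus **the population has measure $2$, and half of it has measure $1$**. An integral with no stated domain is over $\Omega$. Put
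$$C(x)=\int d(x,v)\,dv=2c(x).$$
The triangle inequality gives
$$|C(y)-C(x)|\le 2d(x,y).\tag{1}$$

Say that $y$ *beats* $x$ if
$$m(x,y):=\big|\{v:d(y,v)\le d(x,v)\}\big|\ge1 .$$
Under any tie-breaking, the winner of an election beats the loser. When $y$ beats $x$, define
$$S(x,y)=\{v=(v_0,t)\in\Omega:\ d(y,v)\le d(x,v),\ t\le 1/m(x,y)\}.$$
This set of supporters of $y$ has measure exactly $1$, and so does its complement. The choice is jointly measurable in $x,y,v$.

The signed difference $d(y,v)-d(x,v)$ is at most $0$ on $S(x,y)$ and at most $d(x,y)$ elsewhere. Hence the *slack*
$$\ell_{xy}(v)=d(x,v)+d(x,y)\,\mathbf 1[v\notin S(x,y)]-d(y,v)$$
is nonnegative. Integrating it gives
$$C(y)-C(x)=d(x,y)-\int\ell_{xy}(v)\,dv\ \le\ d(x,y)\qquad\text{whenever $y$ beats $x$.}\tag{2}$$
The inequality in (2) is the standard estimate behind the bound of $3$ in [1]. We will need the identity.

Define the *regret*
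$$\gamma(x,y)=\big(C(y)-C(x)\big)_+\,\mathbf 1[y\text{ beats }x].$$
By (2),
$$0\le\gamma(x,y)\le d(x,y).\tag{3}$$

## 3. Reduction to two propositions

Let $\tau>0$ be a median of $C$. Partition $\Omega$ into a lower half $L$ and an upper half $U$ such that
$$|L|=|U|=1,\qquad C\le\tau\text{ on }L,\qquad C\ge\tau\text{ on }U.$$
For $y\in U$, put $\alpha(y)=C(y)-\tau\ge0$. Then
$$\gamma(z,y)\le\alpha(y)\qquad(z,y\in U).\tag{4}$$
For $x\in L$, define
$$E(x)=\int_U\alpha(y)\,\mathbf 1[y\text{ beats }x]\;|U\setminus S(x,y)|\,dy ,$$
where the integrand is $0$ if $y$ does not beat $x$.

The first proposition says that the slack of any single lower point pays for all the regret inside $U$, up to the error $E(x)$.

**Proposition A.** For every $x\in L$,
$$\iint_{U\times U}\gamma\ \le\ \int_U\big(d(x,y)-\gamma(x,y)\big)\,dy+E(x).$$

The second says that the slack inside $L$ pays for the average error.

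**Proposition B.**
$$\int_LE(x)\,dx\ \le\ \iint_{L\times L}(d-\gamma).$$

**Proof of Theorem 2 from the propositions.** Integrate Proposition A over $x\in L$ and apply Proposition B. This gives
$$\iint_{U\times U}\gamma\le\iint_{L\times\Omega}(d-\gamma).$$
Let $\Gamma(x)=\int\gamma(x,y)\,dy$. By (3), $0\le\Gamma\le C$. Since $\gamma$ vanishes on $U\times L$, the last inequality reads
$$\int_U\Gamma\le\int_L(C-\Gamma).$$

Let $\omega(x)=w(c(x))$ and $\omega_0=w(\tau/2)$. The function $\omega$ is bounded, because the triangle inequality gives $c(x)\ge\frac12\mathbb E_{v\sim\mu}c(v)>0$. Also $\omega\le\omega_0$ on $U$ and $\omega\ge\omega_0$ on $L$. Therefore
$$\int_U\Gamma\omega\ \le\ \omega_0\int_U\Gamma\ \le\ \omega_0\int_L(C-\Gamma)\ \le\ \int_L(C-\Gamma)\,\omega ,$$
that is, $\int\Gamma\omega\le\int_LC\omega$.

When the candidates are $x$ and $y$, the random variable in Theorem 2 is at most $\frac12\big(\gamma(x,y)\omega(x)+\gamma(y,x)\omega(y)\big)$. Since $\Omega\times\Omega$ has measure $4$, its expectation is at most
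$$\frac14\int\Gamma\omega\ \le\ \frac14\int_LC\omega\ =\ \int_0^{1/2}q(t)\,w(q(t))\,dt.\qquad\blacksquare$$

## 4. Proof of Proposition B

If $y$ beats $x$, then $|S(x,y)|=|U|=1$, and so
$$|U\setminus S(x,y)|=|L\cap S(x,y)|.$$
Let $I_y(x,x')$ be the indicator that $y$ beats $x$ and $x'\in S(x,y)$. Then
$$\int_LE(x)\,dx=\int_U\iint_{L\times L}\alpha(y)\,I_y(x,x')\,dx\,dx'\,dy.$$

We claim that for all $x,x'\in L$ and $y\in U$,
$$\alpha(y)\big(I_y(x,x')+I_y(x',x)\big)+|C(x')-C(x)|\le2d(x,x').\tag{5}$$
By symmetry, assume $g:=C(x')-C(x)\ge0$. Write $\delta=d(x,x')$ and $\Delta=C(y)-C(x)$. Since $C(x')\le\tau$, we have $\alpha(y)+g\le\Delta$. There are four cases.

1. *Both indicators are $0$.* Then $g\le2\delta$ by (1).
2. *Only $I_y(x,x')$ is $1$.* Then $d(y,x')\le\delta$, so $d(x,y)\le2\delta$. Since $y$ beats $x$, (2) gives $\alpha(y)+g\le\Delta\le2\delta$.
3. *Only $I_y(x',x)$ is $1$.* Then $d(y,x)\le\delta$, so (1) gives $\alpha(y)+g\le\Delta\le2\delta$.
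4. *Both are $1$.* Then $d(y,x)\le\delta$ and $y$ beats $x$, so (2) gives $\Delta\le\delta$. Hence $2\alpha(y)+g\le2\Delta\le2\delta$.

This proves (5). Now use $|C(x')-C(x)|\ge\gamma(x,x')+\gamma(x',x)$, integrate (5) over $L\times L\times U$, and divide by $2$. $\blacksquare$

## 5. Proof of Proposition A

Fix $x\in L$ for the whole section, and write
$$r_v=d(x,v),\qquad W=\{y\in U:\ y\text{ beats }x\}.$$
For $y\in W$, write $S_y=S(x,y)$ and $\ell_y=\ell_{xy}$. Thus
$$\ell_y(v)=r_v+r_y\mathbf 1[v\notin S_y]-d(y,v)\ge0 .$$
By the definition of $S_y$ and the triangle inequality,
$$v\in S_y\quad\Longrightarrow\quad d(y,v)\le r_v\ \text{ and }\ r_y\le2r_v.\tag{6}$$

For $y\in U$, put $\lambda_y=r_y-\gamma(x,y)$. If $y\in W$, then $\lambda_y=\int\ell_y$ by (2), because $C(y)\ge C(x)$. If $y\notin W$, then $\lambda_y=r_y$. For $z,y\in U$, put
$$A(z,y)=\alpha(y)\,\mathbf 1[y\in W\text{ and }z\notin S_y].$$
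In this notation, Proposition A states that
$$\iint_{U\times U}\gamma\le\int_U\lambda+\iint_{U\times U}A.\tag{7}$$

### 5.1 Reserved and free slack

Suppose that $z$, as a voter, supports $v$ against $x$, and that $r_v>r_z$. Then $v$, as a voter, prefers $z$ to $x$ by a margin of at least $r_v-r_z$. We reserve part of this margin to pay for the election between $z$ and $v$.

For $z\in U$ and $v\in\Omega$, define
$$h(z,v)=\begin{cases}\min\{(r_v-r_z)_+,\ \gamma(z,v)\}&\text{if }z,v\in W\text{ and }z\in S_v,\\[2pt]0&\text{otherwise.}\end{cases}$$
If $h(z,v)>0$, then (6) and (4) give
$$d(z,v)\le r_z,\qquad h(z,v)\le r_v-r_z\le r_z,\qquad h(z,v)\le\alpha(v).\tag{8}$$

For $z\in W$, define the *free slack* $f_z(v)=\ell_z(v)-h(z,v)$, and put $s_z(v)=r_z\mathbf 1[v\notin S_z]$. By (8),
$$h(z,v)>0\quad\Longrightarrow\quad f_z(v)\ \ge\ s_z(v)+r_z-d(z,v)\ \ge\ s_z(v).\tag{9}$$
In particular, $f_z\ge0$ everywhere. Finally, for $z\in U$, let
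$$\varphi_z=\lambda_z-\int_Uh(z,v)\,dv=\begin{cases}\int f_z&\text{if }z\in W,\\ r_z&\text{if }z\notin W.\end{cases}\tag{10}$$

### 5.2 Two bounds on a single election

In both lemmas below, $z\in W$, $y\in U$ and $\gamma(z,y)>0$. In particular, $y$ beats $z$. We write
$$Q=S(z,y),\qquad X(v)=d(y,v)-d(z,v).$$
Then $|Q|=1$, $X\le0$ on $Q$, and $\gamma(z,y)=\int X$.

**Lemma 3.** If $y\in W$ and $z\in S_y$, then
$$\gamma(z,y)\le h(z,y)+\varphi_z+\int_{\{v:\,h(z,v)>0\}}f_v(y)\,dv .$$

*Proof.* Let $\kappa=r_y-r_z$. We have $h(z,y)=\min\{\kappa_+,\gamma(z,y)\}$, and the other terms on the right are nonnegative. So it suffices to prove the bound with $\kappa_+$ in place of $h(z,y)$.

Define
$$J=\ell_z-\ell_y+\kappa_+(\mathbf 1_Q-\mathbf 1_{S_y}).$$
Apply (2) to $(x,y)$ and to $(x,z)$. Since $|Q|=|S_y|$, we obtain
$$\gamma(z,y)=\kappa+\int J.\tag{11}$$
We have $\ell_z-\ell_y=s_z+X-r_y\mathbf 1_{\Omega\setminus S_y}$. Also $X\le d(y,z)\le r_z$ by (6). This gives the following table.

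| Position of $v$ | Value of $J$ | Upper bound |
|---|---|---|
| $S_y\cap Q$ | $s_z+X$ | $s_z$ |
| $Q\setminus S_y$ | $s_z+X-r_y+\kappa_+$ | $s_z-\min(r_y,r_z)$ |
| $\Omega\setminus(S_y\cup Q)$ | $s_z+X-r_y$ | $s_z+\kappa_-$ |
| $S_y\setminus Q$ | $s_z+X-\kappa_+$ | $s_z+r_z$ |

*Claim 1: if $h(z,v)=0$, then $J(v)\le f_z(v)$.*

Here $f_z(v)=\ell_z(v)$. The definition of $J$ gives $J(v)\le\ell_z(v)$ unless $v\in Q\setminus S_y$ and $\kappa>0$. In that case the second row gives $J(v)\le s_z(v)-r_z\le0$.

*Claim 2: if $h(z,v)>0$, then $J(v)\le f_z(v)+\kappa_-+f_v(y)$.*

In the first three rows this follows from (9). So let $v\in S_y\setminus Q$.

- Suppose $d(y,v)\le r_y$. Since $r_y-\kappa_+\le r_z$, we get $J(v)\le s_z(v)+r_z-d(z,v)$, which is at most $f_z(v)$ by (9).
- Suppose $d(y,v)>r_y$. Then $y\notin S_v$ by (6). Also $d(y,v)\le r_v$, because $v\in S_y$. Hence $r_y<r_v$, and so $h(v,y)=0$. It follows that
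$$f_v(y)=r_y+r_v-d(v,y)\ge r_y.$$
Therefore $J(v)\le s_z(v)+r_z\le s_z(v)+\kappa_-+r_y\le f_z(v)+\kappa_-+f_v(y)$.

The set $\{v:h(z,v)>0\}$ lies in $U$, so it has measure at most $1$. Insert the two claims into (11), and use $\int f_z=\varphi_z$ and $\kappa+\kappa_-=\kappa_+$. $\blacksquare$

**Lemma 4.** If $y\notin W$, then
$$\gamma(z,y)\le\varphi_y+\varphi_z+\int_U\min\{A(y,v),\varphi_y\}\,dv .$$

*Proof.* Recall that $\varphi_y=r_y$. Put $p(v)=d(y,v)-r_v$, so that $p\le r_y$. Let $B(v)=\min\{A(y,v),r_y\}$ for $v\in U$, and $B(v)=0$ for $v\in L$. We first show that for all $v$,
$$p(v)+h(z,v)\le\max(r_y,r_z)+B(v).\tag{12}$$
This is clear if $h(z,v)=0$. Otherwise $v\in W$, and there are two cases.

- If $y\in S_v$, then $p(v)\le r_y-r_v$ by (6), and $h(z,v)\le r_v$ by (8). So the left side is at most $r_y$.
- If $y\notin S_v$, then $B(v)=\min\{\alpha(v),r_y\}$. By (8), the left side is at most $r_y+\min\{\alpha(v),r_z\}$, which is at most $\max(r_y,r_z)+\min\{\alpha(v),r_y\}$.

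This proves (12). Next, the definitions give
$$X(v)=p(v)+h(z,v)+f_z(v)-s_z(v).$$

If $r_y\ge r_z$, use $X\le0$ on $Q$, and use (12) on its complement:
$$\gamma(z,y)\le\int_{\Omega\setminus Q}(r_y+B+f_z)\le r_y+\int B+\varphi_z.$$

If $r_y<r_z$, use $p(v)+h(z,v)=p(v)\le r_y$ on $L$, and use (12) on $U$. Since $\int s_z=r_z$,
$$\gamma(z,y)\le r_y+\Big(r_z+\int B\Big)+\varphi_z-r_z=r_y+\int B+\varphi_z.\qquad\blacksquare$$

### 5.3 Adding up

Let $P=\{(z,y)\in U\times U:\gamma(z,y)>0\}$. Partition $P$ into five classes.

| Class | Condition on $(z,y)$ | Upper bound on $\gamma(z,y)$ | Reason |
|---|---|---|---|
| $P_1$ | $y\in W,\ z\notin S_y$ | $A(z,y)$ | (4) |
| $P_2$ | $y\in W,\ z\in S_y,\ z\notin W$ | $\varphi_z$ | (3) and $d(z,y)\le r_z$ |
| $P_3$ | $y\in W,\ z\in S_y,\ z\in W$ | $h(z,y)+\varphi_z+R_3(z,y)$ | Lemma 3 |
| $P_4$ | $y\notin W,\ z\in W$ | $\varphi_z+\varphi_y+R_4(y)$ | Lemma 4 |
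| $P_5$ | $y\notin W,\ z\notin W$ | $\varphi_z+\varphi_y$ | (3) and $d(z,y)\le r_z+r_y$ |

Here $R_3$ and $R_4$ are the integral terms of Lemmas 3 and 4. The bound for $P_3$ does not use $\varphi_y$, and the bound for $P_1$ does not use $\varphi_z$. These unused terms, together with the values of $A$ outside $P_1$, pay for $R_3$ and $R_4$.

*The term $R_3$.* If $h(z,v)>0$, then $(z,v)\in P_3$. Integrating over $y$ first and using $\int f_v=\varphi_v$, we get
$$\iint_{P_3}R_3(z,y)\,dz\,dy\ \le\ \iint_{\{h(z,v)>0\}}\varphi_v\,dz\,dv\ \le\ \iint_{(z,v)\in P_3}\varphi_v\,dz\,dv.\tag{13}$$

*The term $R_4$.* Integrating over $z\in U$ first, we get
$$\begin{aligned}\iint_{P_4}R_4(y)\,dz\,dy&\le\iint_{U\times U}\min\{A(y,v),\varphi_y\}\,dy\,dv\\&\le\iint_{(y,v)\in P_1}\varphi_y\,dy\,dv+\iint_{(U\times U)\setminus P_1}A.\end{aligned}\tag{14}$$

Integrate the bounds in the table and apply (13) and (14). Since $\varphi$, $h$ and $A$ are nonnegative,
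$$\iint_{U\times U}\gamma\ \le\ \iint_{(z,y)\in P}(\varphi_z+\varphi_y)\,dz\,dy+\iint_{U\times U}h+\iint_{U\times U}A .$$

Every $(z,y)\in P$ has $C(z)<C(y)$, so $P$ is disjoint from its transpose. The first term on the right is therefore at most $\iint_{U\times U}\varphi_z\,dz\,dy=\int_U\varphi$. By (10),
$$\int_U\varphi+\iint_{U\times U}h=\int_U\lambda .$$
This proves (7), and with it Proposition A and Theorems 1 and 2. $\blacksquare$

## 6. Sharpness

For completeness, we recall the example of Cheng, Dughmi and Kempe [4]. Put mass $\frac12-\varepsilon$ at a point $o$. Spread the remaining mass evenly over $n$ points that are at distance $1$ from $o$ and at distance $1-\varepsilon$ from each other.

Each of these $n$ points defeats $o$ by a strict majority. As $\varepsilon\to0$ and $n\to\infty$:

- the cost of $o$ tends to $\frac12$;
- the cost of each other point tends to $1$;
- the probability that exactly one candidate is at $o$ tends to $\frac12$.

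All other elections are between candidates of equal cost. So the expected distortion tends to $\frac32$. For any $w$ continuous at $\frac12$, both sides of Theorem 2 tend to $w(\frac12)/4$.

The example is Euclidean. Take a regular simplex of side $1-\varepsilon$, whose circumradius is less than $1$, and place $o$ on a line through its center orthogonal to it. Hence the worst-case expected distortion is exactly $3/2$, both over all metric spaces and over Euclidean spaces of unbounded dimension.
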